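# Seven limit cycles in a symmetric Liénard system of degree eleven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Liénard systems $\dot x=y-F(x)$, $\dot y=-x$, where $F$ is an odd polynomial of degree $2k+1$. The bound of $k$ limit cycles conjectured by Lins, de Melo and Pugh holds for these systems up to degree 7. We prove that it fails in degree 11 and in every higher odd degree: for $k\ge5$ there are such systems with at least $k+2\lfloor (k-1)/4\rfloor$ limit cycles. Only degree 9 remains undecided. We place the critical points of $F$ at exponentially separated scales. The displacement function then has a piecewise smooth limit built from iterated exponentials, whose sign changes we count with a first order Melnikov function.

## 1. Introduction and statement of the main results

The classical Liénard systems
$$\dot x=y-F(x),\qquad \dot y=-x, \tag{1}$$
with $F$ a real polynomial of degree $n$, are the test case for Hilbert's 16th problem singled out by Smale [13]. Lins, de Melo and Pugh [7] obtained $\lfloor (n-1)/2\rfloor$ limit cycles and conjectured that there are never more. This holds for $n\le 4$ [6, 7], and a proof for $n=5$ is given in [11]. It is false for $n\ge6$ [2, 3, 4]. These counterexamples use canard cycles through a quadratic extremum of $F$ at the origin, so in them $F$ is far from being odd.

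The odd case contains the van der Pol equation. It is equivalent to the Rayleigh equation $\ddot y+F(\dot y)+y=0$ with the same friction in both directions of motion. Let $H_{\rm odd}(n)$ be the supremum of the number of limit cycles of (1) over the odd polynomials of degree at most $n$. The question is for which $k$ we have $H_{\rm odd}(2k+1)=k$; see [1, 5].

Equality holds for $k=1$ by Liénard's theorem, for $k=2$ by Rychkov's theorem [12], and for $k=3$ by the recent preprint [1]. The weakly and the strongly nonlinear regimes [7, 9] suggest the same value for all $k$. Our main result is the following.

**Theorem A.** *For every $k\ge5$,*
$$H_{\rm odd}(2k+1)\ \ge\ k+2\left\lfloor \frac{k-1}{4}\right\rfloor .$$
*In particular $H_{\rm odd}(11)\ge7$, and the bound of Lins, de Melo and Pugh fails for odd polynomials in every odd degree $n\ge11$.*

Together with [1, 12], this shows that the first degree in which the bound fails is 9 or 11. We do not decide degree 9.

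Theorem A is proved in Section 3. The main tool is Theorem B of Section 2, which transfers the sign changes of an explicit composition of exponentials to system (1). Realizing compositions of one-dimensional maps by planar vector fields is also the strategy of [8], where power maps are realized near a polycycle with many saddles. System (1) has a single equilibrium, and our exponentials arise where an orbit lands on a steep branch of the graph of $F$.

## 2. Displacement functions for a class of symmetric Liénard systems

Let $F$ be odd and fix $S>0$. On the half-plane $x\ge0$ put
$$s=S-\frac{x^2}{2},\qquad Y=y-F(\sqrt{2S}),\qquad \Psi(s)=F(x)-F(\sqrt{2S}).$$
The orbits of (1) satisfy $ds/dY=Y-\Psi(s)$. For $a<S$, the orbit through $(a,\Psi(a))$ consists of two graphs $Y^-(s;a)<\Psi(s)<Y^+(s;a)$ over $s>a$. Both $Y^+$ and $-Y^-$ decrease with $a$. They solve
$$y'=\frac1{y-\psi(s)},\qquad y>\psi, \tag{2}$$
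with $\psi=\Psi$ and $\psi=-\Psi$, respectively.

For a solution of (2) starting at $s=\sigma$, write
$$w=y-\psi,\qquad u=1/w,\qquad \tau(s)=\int_\sigma^s u^2 .$$
Then $w'=u-\psi'$, so
$$\frac{du}{d\tau}=\psi'-u,\qquad u(s)\le\max\Big\{u(\sigma),\max_{[\sigma,s]}\psi'\Big\}. \tag{3}$$
In particular the solution exists on $[\sigma,S)$. Comparison with a constant $\psi$, and the Cauchy–Schwarz inequality, give
$$y(s)\le\max\Big\{y(\sigma),\max_{[\sigma,s]}\psi\Big\}+\sqrt{2(s-\sigma)},\qquad y(s)-y(\sigma)\le\sqrt{(s-\sigma)\tau(s)}. \tag{4}$$
The first inequality also holds when $y(\sigma)=\psi(\sigma)$. By the variational equation, the transition map $G:y(\sigma)\mapsto y(\sigma')$ satisfies
$$G'=e^{-\tau(\sigma')},\qquad \frac{G''}{G'}=2\int_0^{\tau(\sigma')}u\,e^{-\tau}\,d\tau>0. \tag{5}$$

The *displacement function* of $F$ is
$$D(a)=Y^+(S;a)+Y^-(S;a)-2\Psi(S),\qquad a<S.$$

**Proposition 1.** *The function $D$ is continuous in $a$, $S$ and the coefficients of $F$. Suppose that $F$ has degree $n\ge3$ and positive leading coefficient. Then $D(a)>0$ for all sufficiently negative $a$. If $D$ changes sign $N$ times, then:*

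**(i)** *system (1) has at least $N$ limit cycles;*

**(ii)** *some odd polynomial of degree $n+2$ with positive leading coefficient has a displacement function with at least $N+1$ sign changes.*

*Proof.* By (4), $Y^\pm(s;a)$ converges locally uniformly as $s\to S$, which gives continuity. Also by (4),
$$D(a)\ge\Psi(a)+\min\Psi-\sqrt{2(S-a)}-2\Psi(S),$$
and the right side tends to $+\infty$ as $a\to-\infty$.

A periodic orbit surrounds the origin and encloses the same area as its image under $(x,y)\mapsto(-x,-y)$. Hence it is symmetric, and the periodic orbits correspond to the zeros of $D$. At a zero the orbit crosses $x=0$ transversally, so $D$ is analytic nearby. The set of non-isolated zeros is therefore open and closed, and so it is empty. This proves (i).

Replacing $F$ by $-F$ replaces $D$ by $-D$. Thus $\varepsilon x^{n+2}-F(x)$, with $\varepsilon>0$ small, proves (ii). ∎

We now define the limit of $D$. Let $k\ge5$ be odd, $0<\rho\le2$, and $\gamma_2,\dots,\gamma_{k-1}>0$. Consider the recursion
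$$z_{j+2}=\exp(\gamma_jz_j),\quad 2\le j\le k-3,\qquad\text{with output}\quad \gamma_{k-2}z_{k-2}-\gamma_{k-1}z_{k-1}. \tag{6}$$
For $U>0$, let $M(U)$ be the output obtained from $z_2=U$, $z_3=U^\rho$. For $2\le j\le k-2$, let $m_j$ be the output obtained by starting from $z_j=z_{j+1}=0$.

**Theorem B.** *Let $0<U_1<\dots<U_p$. There is an odd polynomial of degree $2k+1$, with positive leading coefficient, whose displacement function has at least as many sign changes as the sequence*
$$-1,\ m_{k-2}-m_2,\ \dots,\ m_3-m_2,\ -1,\ 1,\ M(U_1)-m_2,\ \dots,\ M(U_p)-m_2,\ 1. \tag{7}$$

Before proving Theorem B we choose a family of polynomials and estimate its transition maps.

### The family

For $0=s_0<s_1<\dots<s_{k-1}<s_k=S$, define
$$\Psi(0)=0,\qquad \Psi'(s)=s\prod_{j=1}^{k-1}\Big(1-\frac{s}{s_j}\Big)\cdot\Big(1-\frac sS\Big)^{-1/2}. \tag{8}$$
This corresponds to $F(0)=0$ and $F'(x)=-\sqrt{2S}\,s\prod_j(1-s/s_j)$, where $s=S-x^2/2$. So $F$ is odd, of degree $2k+1$, with positive leading coefficient. We take $s_1$ large and
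$$s_{j+1}=\exp\big(s_j^{\theta_j}\big)\quad(1\le j\le k-3),\qquad s_{k-1}=\alpha s_{k-2},\qquad S=\beta s_{k-2},$$
where $\theta_j\in[1,2k]$ and $1<\alpha<\beta$.

To fix the range of $(\alpha,\beta)$, put
$$\varphi(\xi)=\int_0^\xi t^{k-2}(t-1)\Big(1-\frac t\alpha\Big)\Big(1-\frac t\beta\Big)^{-1/2}dt,$$
$$\ell=\varphi(1)+\varphi(\alpha)-2\varphi(\beta)=-\int_1^\beta\varphi'-\int_\alpha^\beta\varphi'.$$
The function $\varphi$ decreases on $[0,1]$, increases on $[1,\alpha]$ and decreases on $[\alpha,\beta]$. We have $\partial_\alpha\ell<0$, with $\ell>0$ at $\alpha=1$ and $\ell<0$ at $\alpha=\beta$. Hence $\ell=0$ defines a continuous curve $\alpha=\alpha(\beta)$.

Along this curve $\varphi(\alpha)<0$ for $\beta$ near 1. As $\beta\to\infty$ we have $\alpha(\beta)\to\infty$, since $\ell\to\infty$ for bounded $\alpha$. Then $\varphi(\alpha)\ge c\alpha^k$ for some $c>0$. Let $\beta_0$ be the largest $\beta$ at which $\varphi(\alpha)=0$. For $\beta>\beta_0$, the function $\varphi$ has a simple zero $\xi^*\in(1,\alpha)$. Put
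$$J_+=\int_0^1\varphi'^2,\qquad J_-=\int_{\xi^*}^\alpha\varphi'^2 .$$
The integral $J_+$ stays between two positive constants. We have $J_-\to0$ as $\beta\downarrow\beta_0$, while $J_-\ge\varphi(\alpha)^2/\alpha\to\infty$ as $\beta\to\infty$. So we can fix $\beta_0<\beta_1<\beta_2$ with
$$J_+>J_-\ \text{ at }\beta=\beta_1,\qquad J_+<J_-\ \text{ at }\beta=\beta_2. \tag{9}$$

Write $\alpha=\alpha(\beta)+\eta$. Fix $\delta\in(0,1/k)$ and then $\eta_0>0$ so small that (9) holds for $|\eta|\le\eta_0$ and that, for these $\eta$ and all $\beta\in[\beta_1,\beta_2]$,
$$1+\delta<\xi^*<\alpha<\beta,\qquad |\ell|<\min\{\varphi(1+\delta),\varphi(\beta)\}-\varphi(1). \tag{10}$$
The parameters $(\theta_1,\dots,\theta_{k-3},\beta,\eta)$ range over the box
$$Q=[1,2k]^{k-3}\times[\beta_1,\beta_2]\times[-\eta_0,\eta_0].$$
In the rest of this section, limits are taken as $s_1\to\infty$ and are uniform on $Q$. The positive constants $c,C$, and those implied by $\asymp$, do not depend on $s_1$ or on the point of $Q$.

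Put $(\psi_j,y_j)=(\Psi,Y^+)$ for $j$ odd, and $(\psi_j,y_j)=(-\Psi,-Y^-)$ for $j$ even. Thus $\psi_j$ increases on $[s_{j-1},s_j]$. For $2\le j\le k-1$, let $N_j=s_{j-1}^j/(s_1\cdots s_{j-2})$. By (8),
$$\frac{\psi_j(s_{j-1}\xi)}{N_j}-\varphi_j(\xi)\to0,\qquad \varphi_j(\xi)=\frac{\xi^{j+1}}{j+1}-\frac{\xi^j}{j}\ \ (j\le k-2),\qquad\varphi_{k-1}=\varphi. \tag{11}$$
For $j\le k-2$ the convergence is $C^1$ on compact subsets of $[0,\infty)$. For $j=k-1$ it is uniform on $[0,\beta]$ and $C^1$ on $[0,\alpha]$.

Hence $\psi_j$ has one zero $s_j^*\asymp s_{j-1}$ in $(s_{j-1},s_j)$. For $2\le j\le k-1$ define
$$\sigma_j=(1+\delta)s_{j-1},\qquad K_j=\psi_j'(s_j^*),\qquad H_j=\psi_j(s_j),\qquad I_j=\int_{s_j^*}^{s_j}\psi_j'^2,$$
and set $\sigma_k=\sigma_{k+1}=S$. Note that $\sigma_j<s_j^*$ and $\psi_j(\sigma_j)\le-cN_j$. The $I_j$ are slow divergence integrals, as used in [2, 3, 4].

Let $1\le j\le k-2$ and $\Pi_j=s_1\cdots s_{j-1}$. Formula (8) gives $\psi_j'\le Cs^j/\Pi_j$ on $[s_{j-1},s_j]$, and $\psi_j'\ge cs^j/\Pi_j$ on $[2s_{j-1},s_j/2]$. With (11), we get $\psi_j\asymp s^{j+1}/\Pi_j$ on $[2s_{j-1},s_j]$, and
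$$\psi_j(s)\ge cs^2\quad\text{on }[2s_{j-1},\sigma_{j+1}],\qquad 1\le j\le k-2. \tag{12}$$
These estimates, together with (10) and (11) for the last branches, give for $2\le j\le k-1$:
$$K_j\asymp \frac{N_j}{s_{j-1}},\qquad cs_{j-1}\le K_j\le Cs_{j-1}^k,\qquad cs_j^2\le H_j\le Cs_j^k,\qquad I_j\asymp \frac{H_j^2}{s_j}, \tag{13}$$
$$\max_{[\sigma_j,s]}\psi_j'\le C\Big(K_j+\frac{\max\{\psi_j(s),0\}}{s}\Big)\le C'\frac{H_j}{s_j}\qquad(\sigma_j\le s\le s_j), \tag{14}$$
$$\psi_j(s_j)-\psi_j(s)\ge\begin{cases}0,& s_j\le s\le\sigma_{j+2},\\ cs^2,&\min\{2s_j,s_{j+1}\}\le s\le\sigma_{j+2}.\end{cases} \tag{15}$$
Inequality (15) also holds for $j=1$.

### The transition maps

For $2\le j\le k-1$, let $G_j$ be the transition map of (2), with $\psi=\psi_j$, from $\sigma_j$ to $\sigma_{j+2}$. It is increasing and convex on $[\psi_j(\sigma_j),\infty)$.

**Proposition 2.** *Let $2\le j\le k-1$ and $b=o(N_j)$. Then:*

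**(i)** $G_j''(b)/G_j'(b)=(1+o(1))K_j$;

**(ii)** $-\log G_j'(b)=(1+o(1))I_j$;

**(iii)** *for each fixed $R$, uniformly for $\psi_j(\sigma_j)\le v\le b+R/K_j$,*
$$K_j\,\frac{G_j(v)-G_j(b)}{G_j'(b)}=e^{K_j(v-b)}-1+o(1).$$

*Proof.* We drop the index of $\psi,G,K,N,H,I,s^*$ and follow the solution with $y(\sigma_j)=b$. Fix a small $\varepsilon>0$ and put $s^\pm=(1\pm\varepsilon)s^*$.

(i) We distinguish four intervals.

- On $[\sigma_j,s^-]$ we have $w\ge c_\varepsilon N$, so $u=o(K)$ and $\tau=o(1)$.
- On $[s^-,s^+]$ we have $\psi'/K=1+O(\varepsilon)+o(1)$, so (3) gives $u/K=1-e^{-\tau}+O(\varepsilon)+o(1)$. By (4), $\tau(s^+)\ge(\psi(s^+)-b)^2/s^+\to\infty$.
- On $[s^+,s_j]$, (4) gives $\psi(s)\le2\sqrt{s\tau}$. Hence $u\le CK(1+\sqrt\tau)$ by (3) and (14).
- On $[s_j,\sigma_{j+2}]$ the same bound holds, because $u\le u(s_j)$ by (15).

Substituting in (5), we obtain
$$\frac{G''(b)}{KG'(b)}=2\int_0^\infty(1-e^{-\tau})e^{-\tau}d\tau+O(\varepsilon)+o(1)=1+O(\varepsilon)+o(1).$$
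Since $\varepsilon$ is arbitrary, (i) follows.

(ii) The estimates above give $\tau(s^*)\le o(1)+C\varepsilon K^2s^*$, so $\tau(s^*)=o(I)$. On $[s^*,s_j]$ we use
$$(u-\psi')^2=(\log w)'-\psi'w'.$$
There $cs_j^{-k}\le w\le|b|+\sqrt{2s_j}=o(H)$, by (3) and (4). Since $\Psi''$ has at most $k$ zeros, the total variation of $\psi'$ on this interval is $O(H/s_j)$. Integration by parts gives
$$\int_{s^*}^{s_j}(u-\psi')^2=O(\log s_j)+o(H^2/s_j)=o(I).$$
Therefore $\int_{s^*}^{s_j}u^2=(1+o(1))I$.

On $[s_j,\min\{2s_j,s_{j+1}\}]$ we have $\psi'\le0$, so $u^2\le(\log w)'$. This interval contributes $O(\log s_j)$ to $\tau$. On the remaining interval $w\ge cs^2$ by (15), and the contribution is $O(1)$. This proves (ii).

(iii) Put $X=K(v-b)$ and $P=KN\to\infty$. For $-\sqrt P\le X\le R$ we have $v=o(N)$, so (i) gives $G'(v)/G'(b)=e^{(1+o(1))X}$. The remaining values of $X$ fill an interval of length $O(P)$. On it $G'(v)/G'(b)\le e^{-\sqrt P/2}$, by convexity. Integrating in $X$ gives (iii). ∎

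Given a fixed $a_0<0$, define for $2\le j\le k-1$ and $a\le\sigma_j$
$$b_j=y_j(\sigma_j;a_0),\qquad X_j(a)=K_j\big(y_j(\sigma_j;a)-b_j\big). \tag{16}$$
Each $X_j$ is decreasing. We have $b_j\ge\psi_j(a_0)$, and $\varphi_j\le0$ on $[0,1+\delta]$. So (4) gives $b_j=o(N_j)$, and Proposition 2 applies at $b_j$.

**Proposition 3.** *Let $a_1=-1$. There is a fixed $a_0<a_1$ for which*
$$\log\frac{X_3'(a_0)}{X_2'(a_0)}=\log K_3-T,\qquad T\asymp s_1^3, \tag{17}$$
*and for which the following statements hold whenever $X_3'(a_0)=\rho X_2'(a_0)$.*

**(i)** *For each fixed $x\in\mathbb R$ there is $a(x)\to a_0$ with $X_2(a(x))=x$ and $X_3(a(x))\to\rho x$.*

**(ii)** *$-X_2(a_1)\asymp s_1$, and $\tfrac12X_2(a_1)\le X_3(a_1)\to-\infty$.*

*Proof.* For $a<0$ put $v^\pm(a)=\pm Y^\pm(0;a)>0$. Let $G_0$ be the transition map for $-\Psi$ from $0$ to $\sigma_2$, and $G_1$ the one for $\Psi$ from $0$ to $\sigma_3$. Then $y_2(\sigma_2;a)=G_0(v^-(a))$ and $y_3(\sigma_3;a)=G_1(v^+(a))$.

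Let the initial value $v$ range over a compact subset of $(0,\infty)$. For $G_0$ we have $w\ge v+cs^2$, by (12). For $G_1$ we have $cs^2\le\Psi(s)\le v+\sqrt{s\tau}$ and $u\le C(1+s)$ on $[0,s_1]$. Thus $u\le C(1+\sqrt\tau)$ and $\tau(s_1)\asymp s_1^3$. Beyond $s_1$ we have $u\le u(s_1)$, and $\tau$ grows by $O(\log s_1)$, as in Proposition 2. By (5),
$$c\le G_0'\le1,\qquad -\log G_1'\asymp s_1^3,\qquad 0<G_i''/G_i'\le C\quad(i=0,1). \tag{18}$$

On compact sets $\Psi\to s^2/2$ with all derivatives. Hence $v^\pm$ converge in $C^2$, locally on $(-\infty,0)$, to the corresponding functions $V^\pm$ of the equation $ds/dY=Y-s^2/2$. The orbits cross the graph and the line $s=0$ transversally, so $(V^\pm)'<0$.

Since $K_2\asymp s_1$, this and (18) give (17) for any fixed $a_0<0$. They also show that $|X_2'(a_0)|\to\infty$, and that $\log|X_2'|$ and $\log|X_3'|$ are uniformly Lipschitz near $a_0$. This proves (i).

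We now choose $a_0$. The function $V^+(a)\ge a^2/2$ is unbounded. On the other hand $V^-\le\sqrt3$. Indeed, $w=s^2/2-Y^-$ satisfies $w'=s+1/w$ and $w(a)=0$, so $w\le1$ for $s\le-1$, and $(w^2)'\le2$ on $[-1,0]$.

Thus $V^-=h(V^+)$ with $h$ increasing and bounded, and so $\liminf_{v\to\infty}vh'(v)=0$. Let $v_1=V^+(a_1)$, and let $c_0>0$ be a lower bound for $G_0'(v^-(a_1))$. Choose $a_0<a_1$ such that $v_0=V^+(a_0)$ satisfies
$$h'(v_0)(v_0-v_1)<\tfrac14c_0\big(h(v_0)-h(v_1)\big).$$

If $X_3'(a_0)=\rho X_2'(a_0)$, then $K_3G_1'(v^+(a_0))\le2K_2(h'(v_0)+o(1))$. By the convexity of $G_1$ and $G_0$,
$$|X_3(a_1)|\le2K_2\big(h'(v_0)(v_0-v_1)+o(1)\big),\qquad |X_2(a_1)|\ge c_0K_2\big(h(v_0)-h(v_1)+o(1)\big).$$
Hence $|X_3(a_1)|\le\frac12|X_2(a_1)|\asymp s_1$. Finally, $X_3(a_1)\le X_3(a(x))\to\rho x$ for every fixed $x$, so $X_3(a_1)\to-\infty$. ∎

### Proof of Theorem B

Put $c_2=c_3=1$, $\kappa_j=\gamma_jc_j$ and $c_{j+2}=e^{\kappa_j}$. The substitution $z_j=c_je^{x_j}$ turns (6) into
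$$x_{j+2}=\kappa_j(e^{x_j}-1).$$
If we continue this recursion up to $j=k-1$, the output of (6) equals $x_k-x_{k+1}+M(1)$.

Let $a_0,a_1$ be as in Proposition 3, and let $g_j=G_j'(b_j)$. Extend (16) to $j=k,k+1$ by setting $K_k=K_{k+1}=\kappa_{k-2}K_{k-2}/g_{k-2}$. Since $k$ is odd,
$$K_k\big(D(a)-D(a_0)\big)=X_k(a)-X_{k+1}(a). \tag{19}$$

**Step 1: choice of the parameters.** We claim that, for $s_1$ large, some point of $Q$ satisfies
$$X_3'(a_0)=\rho X_2'(a_0),\qquad \frac{K_{j+2}\,g_j}{K_j}=\kappa_j\ \ (2\le j\le k-1),\qquad D(a_1)+D(\sigma_2)=0. \tag{20}$$
The condition with $j=k-2$ holds by definition, so there are $k-1$ equations. We use Miranda's theorem [10]: if $f_1,\dots,f_d$ are continuous on a $d$-dimensional box, and each $f_i$ is negative on one face orthogonal to the $i$-th axis and positive on the other, then they have a common zero. The signs are as follows.

- By (13), $\log K_3\asymp s_1^{\theta_1}$. By (17), the function $\log\big(X_3'(a_0)/(\rho X_2'(a_0))\big)$ is negative for $\theta_1=1$ and positive for $\theta_1=2k$.
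- Let $2\le j\le k-3$. Then $\log K_{j+2}\asymp s_j^{\theta_j}$, $\log K_j=O(\log s_j)$, and $cs_j^3\le-\log g_j\le Cs_j^{2k-1}$. So $\log\big(K_{j+2}g_j/(\kappa_jK_j)\big)$ is negative for $\theta_j=1$ and positive for $\theta_j=2k$.
- By Proposition 2(ii) and (11),
$$\log\frac{K_{k+1}\,g_{k-1}}{\kappa_{k-1}K_{k-1}}=\frac{N_{k-1}^2}{s_{k-2}}\big(J_+-J_-+o(1)\big).$$
By (9), this has opposite signs for $\beta=\beta_1$ and $\beta=\beta_2$.
- Let $a\in\{a_1,\sigma_2\}$. By (4), $Y^+(S;a)$ and $Y^-(S;a)$ differ by $O(\sqrt S)$ from the maximum and the minimum of $\Psi$ on $[a,S]$. By (10) and (11), $D(a)=-N_{k-1}(\ell+o(1))$. This has opposite signs for $\eta=\pm\eta_0$.

The claim follows, and from now on we assume (20). By Proposition 2(iii), for $2\le j\le k-1$ and $a\le\sigma_j$,
$$X_{j+2}(a)=\kappa_j\big(e^{X_j(a)}-1\big)+o(1), \tag{21}$$
uniformly as long as $X_j(a)$ is bounded above.

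**Step 2: the limit values.** Let $2\le j\le k-2$. Clearly $X_j(\sigma_j)\le-cK_jN_j\to-\infty$.

The solution $y_{j+1}(\,\cdot\,;\sigma_j)$ starts at $\psi_{j+1}(\sigma_j)>0$. Up to $s=2s_{j-1}$ it grows by $O(\sqrt{s_{j-1}})$, by (4). From there to $\sigma_{j+1}$ it grows by $O(1)$, because $w\ge cs^2$ by (12). On the other hand,
$$b_{j+1}\ge\psi_{j+1}(s_{j-1})\ge\psi_{j+1}(\sigma_j)+cN_j.$$
Therefore
$$X_{j+1}(\sigma_j)\le-cK_{j+1}N_j\to-\infty. \tag{22}$$

By (19), (21) and Proposition 3, the function $K_k(D(a)-D(a_0))+M(1)$ tends to $m_j$ at $a=\sigma_j$, to $m_2$ at $a=a_1$, and to $M(U)$ at $a=a(\log U)$. The last equation of (20) now gives
$$K_kD(\sigma_j)\to m_j-m_2,\qquad K_kD(a(\log U))\to M(U)-m_2. \tag{23}$$
Moreover, (4), (10) and (11) give
$$\frac{D(\sigma_{k-1})}{N_{k-1}}\le-\min\{\varphi(1+\delta),\varphi(\beta)\}-\varphi(\alpha)+2\varphi(\beta)+o(1)<0. \tag{24}$$

**Step 3: the signs at $\sigma_2$ and $a_1$.** Both $K_kD(\sigma_2)$ and $K_kD(a_1)$ tend to zero, so a finer estimate is needed. Put $d_j=X_j(a_1)-X_j(\sigma_2)>0$ and $L=-X_2(a_1)\asymp s_1$.

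As a function of $X_j\le0$, the quantity $X_{j+2}$ has derivative $\kappa_jG_j'/g_j$. This derivative is increasing and at most $\kappa_j$. By Proposition 2(i), it equals $\kappa_je^{(1+o(1))X_j}$ when $X_j=o(K_jN_j)$.

Consider first the even indices. Since $d_2=O(K_2N_2)$ and $K_2N_2\asymp s_1^3$,
$$d_{k+1}\le Cd_4\le C's_1^3e^{-(1+o(1))L}=e^{-(1+o(1))L}.$$

For the odd indices, Proposition 3(ii) and (22) give $X_3(a_1)\ge-L/2$ and $d_3\ge1$. Integrating the derivative over $[X_3(a_1)-1,X_3(a_1)]$, we get $d_5\ge e^{-(1/2+o(1))L}$. For $j\ge5$ the functions $X_j$ are bounded on $[a_1,\sigma_2]$, by (21), so the later derivatives are bounded below. Thus
$$d_k\ge cd_5\ge e^{-(1/2+o(1))L}>d_{k+1}.$$
By (19), $D(a_1)>D(\sigma_2)$. By (20), this means
$$D(\sigma_2)<0<D(a_1). \tag{25}$$

Finally, fix $s_1$ large and evaluate $D$ at the points
$$\sigma_{k-1}>\sigma_{k-2}>\dots>\sigma_2>a_1>a(\log U_1)>\dots>a(\log U_p),$$
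and at one further, sufficiently negative point. By (23), (24), (25) and Proposition 1, each value has the sign of the corresponding entry of (7) whenever that entry is nonzero. ∎

## 3. Bifurcation of limit cycles

It remains to choose $\rho$ and the $\gamma_j$ so that (7) has many sign changes. For degree 11 this can be done explicitly.

**Proposition 4.** *There is an odd polynomial $F$ of degree 11 for which (1) has at least 7 limit cycles.*

*Proof.* Take $k=5$, $\rho=2$ and $(\gamma_2,\gamma_3,\gamma_4)=(1,2,1)$. Then
$$M(U)=2U^2-e^U,\qquad m_2=-1,\qquad m_3=0.$$
For $(U_1,U_2,U_3)=(\frac12,2,4)$, the sequence (7) is
$$-1,\quad 1,\quad -1,\quad 1,\quad \tfrac32-e^{1/2},\quad 9-e^2,\quad 33-e^4,\quad 1.$$
Its eight entries alternate in sign. Theorem B and Proposition 1(i) give the result. ∎

For higher degrees we perturb a center of the limit problem, in which the two chains of exponentials in (6) coincide.

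**Proposition 5.** *Let $k=2r+3$ with $r\ge1$ odd. The parameters in Theorem B can be chosen so that (7) has $k+r+1$ sign changes.*

*Proof.* Write $A_i=z_{2i+1}$ and $B_i=z_{2i}$. For small $\varepsilon,\nu>0$ take
$$\rho=1+\varepsilon t_0,\qquad \gamma_{2i+1}=1+\varepsilon t_i\ \ (1\le i\le r),$$
$$\gamma_{2i}=1\ \ (1\le i<r),\qquad\gamma_{2r}=\nu,\qquad \gamma_{2r+2}=1/\nu.$$
The output of (6) is $\gamma_{2r+1}A_r-e^{\nu B_r}/\nu$. After adding $1/\nu$, it converges to $\gamma_{2r+1}A_r-B_r$ as $\nu\to0$. Denote by $\widetilde M(U)$ and $\widetilde m_j$, $2\le j\le2r$, the limits of $M(U)+1/\nu$ and $m_j+1/\nu$.

Let $e_1(U)=U$ and $e_{i+1}(U)=\exp e_i(U)$. For $\varepsilon=0$ we have $A_i=B_i=e_i(U)$ for $i\le r$, so $\widetilde M\equiv0$. Likewise $\widetilde m_{2l}=0$. Also $\widetilde m_{2l+1}>0$, because starting from $A_l=B_{l+1}=0$ gives $A_{l+1}=1>B_{l+1}$.

Differentiating (6), we find the first order Melnikov function
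$$\Delta(U)=\frac{\partial\widetilde M(U)}{\partial\varepsilon}\Big|_{\varepsilon=0}=t_0P_1(U)\log U+\sum_{i=1}^rt_iP_i(U),\qquad P_i=e_ie_{i+1}\cdots e_r .$$
The numbers $\mu_l=\partial_\varepsilon\widetilde m_{2l}|_{\varepsilon=0}$ are linear in $t_1,\dots,t_r$, and $\mu_1=\Delta(0^+)$.

Start with $t_r=1$ and all the other $t_i$ equal to zero. Then $\Delta(U)>\mu_1$ for $U>0$. Moreover $\mu_l=e_{r-l+1}(0)<\mu_1$ for $2\le l\le r$.

We have $P_i/P_{i+1}=e_i\to\infty$ as $U\to\infty$. So we can choose $t_{r-1},\dots,t_1$ successively, small and with alternating signs. Each choice preserves the finitely many strict inequalities already obtained and adds a sign change of $\Delta-\mu_1$ at a larger $U$.

Lastly, choose $t_0>0$ small. Near $U=0$ the term $t_0P_1\log U$ has order $U\log U$, while the rest of $\Delta-\mu_1$ is $O(U)$. This gives a negative value near $0$. Since $r$ is odd, we obtain points $U_1<\dots<U_{r+1}$ at which $\Delta-\mu_1$ has the signs $-,+,\dots,-,+$.

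Now fix $\varepsilon>0$ small and then $\nu>0$ small. The numbers $M(U_i)-m_2$ have these same signs. For $3\le j\le2r$, the difference $m_j-m_2$ is positive when $j$ is odd and negative when $j$ is even. It is also positive for $j=2r+1$, because $m_{2r+1}=0$ and $m_2=-1/\nu+O(1)$.

By induction on $i$, we have $B_{i+1}/A_i\to\infty$ as $U\to\infty$. Hence $M(U)\to-\infty$, and $M(U_{r+2})<m_2$ for some $U_{r+2}>U_{r+1}$. With $p=r+2$, the sequence (7) has $k+r+2$ entries, and they alternate in sign. ∎

*Proof of Theorem A.* Let $k=4q+1$ with $q\ge1$, and put $r=2q-1$. By Proposition 5 and Theorem B, some odd polynomial of degree $2k+1$ has a displacement function with at least $k+2q$ sign changes. Proposition 1(ii) gives the same statement for $k=4q+2$, $4q+3$ and $4q+4$. In all four cases $q=\lfloor(k-1)/4\rfloor$, and Proposition 1(i) completes the proof. ∎
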